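\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ps}{\mathrm{sum}}

\begin{document}

\title{\textbf{Polynomial Upper and Lower Bounds for Nondeterministically Testable Hypergraph Parameters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karpinski and Mark\'o showed that nondeterministically testable parameters of $r$-uniform hypergraphs are testable, and later bounded the loss in sample complexity by a tower of height $4r-3$. We prove that the loss is polynomial for every $r$, and we determine its degree within a factor of two. If the witness uses $k$ colors and is tested on $q$ vertices, then for a fixed error $q(Cq^r\log k)^{2^r}$ vertices suffice, while $(q^{r+1}\log^2k)^{2^{r-1}}q^{-o(1)}$ may be necessary. Thus the degree in $q$ is $\Theta(r2^r)$, and the degree in $\log k$ is exactly $2^r$. The upper bound extends to property testing and distance estimation. It is proved by an entropy argument, and the lower bound by a recursive use of locally decodable codes.
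\end{abstract}

\section{Introduction}

A parameter of dense hypergraphs is testable if its value on a random induced subhypergraph of bounded size is likely to be close to its value on the whole input. Many parameters are defined by optimization: one colors the $r$-element sets of vertices so as to maximize a quantity, the witness, that is itself testable. Such parameters are called nondeterministically testable. The difficulty in testing them is that a sample may have much better colorings than the hypergraph it came from. We ask how large the sample must be to rule this out.

The notion is due to Lov\'asz and Vesztergombi \cite{LV}, who used graph limits to show that for graphs it coincides with ordinary testability. Gishboliner and Shapira \cite{GS} gave an effective proof with a tower-type bound, and Karpinski and Mark\'o \cite{KM1} obtained a triply exponential bound for graph parameters. The equivalence for $r$-uniform hypergraphs is the main theorem of Karpinski and Mark\'o in \cite{KM2}. That proof uses ultralimits and gives no bound. In \cite{KM3} they made it effective: the sample size is at most the $(4r-3)$-fold iterated exponential of a constant times $q/\eps$, where $q$ is the sample size of the witness and $\eps$ is the error. We know of no better bound for $r\ge3$, and of no earlier lower bound superlinear in $q$.

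Two recent results are closely related. Bernasconi, Castiglioni, Celli, Farina and Malavolta \cite{BCCFM} proved a sampling theorem for colorings of \emph{vertices} that is polynomial in the arity of the constraints and in the logarithm of the number of colors. It extends a line of work that includes \cite{AFKK}. Carenini and Seth \cite{CS} combined it with a boosting argument, which describes edge modifications by short vertex labels, and showed that testable graph properties admit distance estimation with polynomial loss. Their method can be expected to give a polynomial bound for nondeterministic testing of graphs as well.

We prove a polynomial bound for all $r$, of degree $r2^r+1$ in $q$. It is then natural to ask whether the degree can be made independent of $r$, or at least polynomial in $r$. We show that it cannot: the degree is at least $(r+1)2^{r-1}$. With respect to the logarithm of the number of colors, both of our bounds have degree $2^r$. The exact degree in $q$ remains open.

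Both proofs rest on the same principle: a label of length $L$ on $j$-sets is worth a label of length about $L^2$ on $(j-1)$-sets. For the upper bound we condition on a few vertices until the colors become nearly independent. This is the pinning, or correlation rounding, method \cite{Mon,RT,BH}. Describing a set by its links to random vertices is also the idea behind Ishigami's regularization \cite{Ish} and the Aldous--Hoover theorem, see \cite{Aus}. For the lower bound we adapt the row and column protocol of Aaronson and Wigderson \cite{AW} and the birthday argument of Aaronson, Impagliazzo and Moshkovitz \cite{AIM}, and iterate them in the manner of proof composition \cite{AS}.

Section~\ref{sec:prel} contains the definitions and the main results. In Section~\ref{sec:value} we prove the sampling theorem behind the upper bound, and Section~\ref{sec:aux} collects the tools for the lower bound. The main results are proved in Section~\ref{sec:main}. Section~\ref{sec:prop} treats properties, and Section~\ref{sec:further} lists open questions.

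\section{Preliminaries and main results}\label{sec:prel}

We call an $r$-uniform hypergraph an $r$-graph. We write $G[S]$ for the $r$-graph induced on $S$, and $\G(q,G)$ for $G[S]$ with $S$ a uniformly random $q$-set of vertices. A \emph{$k$-coloring} $\GG$ of $G$ gives every $r$-subset of $V(G)$, edge or not, a color from $[k]$. Together with the edge indicator, this makes $\GG$ a $2k$-colored $r$-graph. A \emph{parameter} is a real function of $r$-graphs, or of colored $r$-graphs, that is invariant under isomorphism. The following definitions are those of \cite{KM2}.

\begin{definition}
An integer $q\ge r$ is an \emph{$\eps$-sample size} for a parameter $f$ if
\[
\PP\bigl(|f(G)-f(\G(q,G))|>\eps\bigr)<\eps
\]
for every $G$ with at least $q$ vertices. The least such integer is denoted by $q_f(\eps)$. The parameter is \emph{testable} if $q_f(\eps)$ exists for every $\eps>0$.
\end{definition}

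\begin{definition}
An $r$-graph parameter $f$ is \emph{nondeterministically testable} if there is a testable parameter $g$ of $2k$-colored $r$-graphs, the \emph{witness}, such that $f(G)=\max_\GG g(\GG)$ for all $G$, the maximum being over the $k$-colorings of $G$.
\end{definition}

Our first result is the upper bound.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $r,k\ge2$, and let $f$ be an $r$-graph parameter with a $2k$-colored witness $g$. Let $0<\eps\le1/2$ and $q=q_g(\eps/2)$. Then every integer
\[
N\ \ge\ q\,(Cq^r\ln k)^{2^r}+32q^2\ln(2/\eps)
\]
is an $\eps$-sample size for $f$.
\end{theorem}

The second result shows that a bound of this shape is unavoidable.

\begin{theorem}\label{thm:lower}
Fix $r\ge2$, $D\ge1$ and $0<\eta<1$. For all sufficiently large $q$ and every $k$ with $5^r\le\log_2k\le q^D$, there is an $r$-graph parameter $f$ with a $[0,1]$-valued $2k$-colored witness $g$ such that
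\begin{align*}
q_g(\eps)&\le q\lceil\eps^{-3}\rceil&&\text{for all }0<\eps<1,\\
q_f(\eps)&\ge q^{-\eta}\bigl(q^{r+1}(\log_2k)^2\bigr)^{2^{r-1}}&&\text{for all }0<\eps\le1/4 .
\end{align*}
\end{theorem}

Let $d_r$ be the infimum of the numbers $d$ such that $q_f(\eps)=O_{r,k,\eps}(q_g(\eps/2)^d)$ holds uniformly in $f$ and $g$, for all $k\ge2$ and $\eps\le1/2$. The two theorems give
\begin{equation}\label{eq:degree}
(r+1)2^{r-1}\ \le\ d_r\ \le\ r2^r+1 ,
\end{equation}
and the ratio of the two bounds is less than $2$. Taking $\log_2k=\lfloor q^D\rfloor$ with $D$ large shows that the exponent $2^r$ of $\ln k$ in Theorem~\ref{thm:upper} cannot be lowered, whatever power of $q$ is allowed. The lower bound in \eqref{eq:degree} is also attained by a single parameter, see Corollary~\ref{cor:single}.

\section{Testability of the coloring value}\label{sec:value}

Let $V$ be a finite set and $1\le r\le q$. A \emph{test} is a function $T(x,c)\in[0,1]$ of an injective tuple $x\in V^q$ and a coloring $c\colon\binom{[q]}r\to[k]$. A coloring $\chi$ of the $r$-subsets of $V$ induces the coloring $(\chi\circ x)(e)=\chi(\{x_i:i\in e\})$. For $S\subseteq V$ with $|S|\ge q$ define
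\[
\val_T(S)=\max_\chi\ \E_x\,T(x,\chi\circ x),
\]
where $x$ is a uniformly random injective tuple in $S^q$.

\begin{theorem}\label{thm:sample}
Let $k\ge2$, $0<\delta\le1$ and $|V|\ge N\ge q\,(216\,\delta^{-2}q^r\ln k)^{2^r}$. For every test $T$, a uniformly random $N$-subset $S$ of $V$ satisfies
\[
\val_T(V)\le\E\val_T(S)\le\val_T(V)+\delta .
\]
\end{theorem}

For $r=1$ this is a sampling theorem for dense constraint satisfaction problems of arity $q$. The sample size is $O(q^3\delta^{-4}\ln^2k)$, where \cite{BCCFM} has $\widetilde O(q^{12}\delta^{-6}\ln^2k)$. For fixed $q$ and $k$, the optimal order $\delta^{-2}$ is due to Bei and Wu \cite{BW}.

The induction that proves the theorem needs labels on small sets too. Given finite alphabets $\Sigma_0,\dots,\Sigma_j$, a \emph{labeling} $\sigma$ of a set $U$ assigns a label $\sigma_A\in\Sigma_{|A|}$ to each $A\subseteq U$ with $|A|\le j$. Consider a $[0,1]$-valued function $T(x,\sigma)$ of a tuple $x\in V^q$ and a labeling of $[q]$, which vanishes unless $x$ is injective. Put
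\[
M(T)=\max_\sigma\ \E_Y\,T(Y,\sigma\circ Y),
\]
where $\sigma$ ranges over the labelings of $V$ and $Y$ is uniform in $V^q$. A random pair $(X,\tau)$, with $X\in V^n$ and $\tau$ a labeling of $[n]$, is \emph{exchangeable} if its law is invariant under permutations of $[n]$. Entropies are in natural units. We use Pinsker's inequality: two laws with relative entropy at most $d$ have total variation distance at most $\sqrt{d/2}$.

\begin{lemma}\label{lem:pin}
Let $0\le j\le q$, $\Lambda\ge1$, $0<\delta\le1$ and $K=12\delta^{-2}$. Suppose that $\ln|\Sigma_i|\le\Lambda^{j-i+1}$ for $0\le i\le j$, and that $n\ge q(Kq^j\Lambda)^{2^j}$. If $(X,\tau)$ is exchangeable and $X$ is uniform in $V^n$, then every $T$ as above satisfies
\[
\E\,T(X_{[q]},\tau|_{[q]})\le M(T)+\sum_{i=0}^j\frac{\delta}{\sqrt{2\cdot i!}} .
\]
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, take $\lfloor n/q\rfloor\ge\Lambda/\delta^2$ disjoint blocks of $q$ coordinates of $X$. They are independent, so their mutual informations with $\tau_\emptyset$ add up to at most $H(\tau_\emptyset)\le\Lambda$. By exchangeability these informations are equal, whence $I(X_{[q]};\tau_\emptyset)\le\delta^2$. Replacing $X_{[q]}$ by an independent copy therefore changes the expectation of $T$ by at most $\delta/\sqrt2$. After the replacement, the expectation is at most $M(T)$.

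Let $j\ge1$, and put
\[
L=Kq^j\Lambda,\qquad t=\lceil q^j\Lambda/\delta^2\rceil,\qquad m=tq .
\]
Then $\Lambda\le m\le2q^{j+1}\Lambda/\delta^2$ and $m+q\le qL/4\le n/2$.

\emph{Choosing the pinned vertices.} For disjoint $e,S\subseteq[n]$ with $|e|=j$ and $|S|=s$, let
\[
h(s)=H\bigl(\tau_e\ \big|\ X_{e\cup S},\ (\tau_A:A\subseteq e\cup S,\ |A|\le j,\ A\ne e)\bigr).
\]
By exchangeability this depends only on $s$. It is nonincreasing and lies in $[0,\Lambda]$. Hence some $s\in\{0,q,\dots,(t-1)q\}$ satisfies
\begin{equation}\label{eq:drop}
h(s)-h(s+q)\le\Lambda/t\le\delta^2/q^j .
\end{equation}
Let $S$ consist of the last $s$ elements of $[n]$. For $A\subseteq[n-s]$ with $|A|\le j-1$, define
\[
\tau'_A=(\tau_{A\cup B}:B\subseteq S,\ |A\cup B|\le j).
\]
If $|A|=i$, the logarithm of the size of the new alphabet is at most
\[
\sum_{b=0}^{j-i}\binom sb\Lambda^{j-i-b+1}\le\Lambda m^{j-i}\sum_{b\ge0}\frac1{b!}\le(\Lambda')^{j-i},\qquad\text{where }\Lambda'=3m\Lambda .
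\]
Moreover $Kq^{j-1}\Lambda'\le L^2/2$, and so $n-s\ge\frac q2L^{2^j}\ge q(Kq^{j-1}\Lambda')^{2^{j-1}}$. Conditioned on any value of $X_S$, the pair $(X_{[n-s]},\tau')$ is exchangeable and $X_{[n-s]}$ is uniform. It thus satisfies the hypotheses of the lemma for $j-1$ and $\Lambda'$.

\emph{Resampling the labels of $j$-sets.} For $e\in\binom{[q]}j$, let
\[
Z_e=\bigl(X_S,\ X_e,\ (\tau'_A:A\subsetneq e)\bigr),
\]
and let $Z$ be the collection of all $Z_e$. Then $H(\tau_e\mid Z_e)=h(s)$. Let $\kappa$ be the conditional law of $\tau_e$ given $Z_e$, taken to be uniform on values of $Z_e$ that have probability zero. By exchangeability, $\kappa$ depends neither on $e$ nor on the order in which the elements of $e$ are listed.

Compare the true law of $(Z,(\tau_e)_e)$ with the law in which we keep $Z$ and draw the $\tau_e$ independently from $\kappa(\cdot\mid Z_e)$. The relative entropy of the first with respect to the second is
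\[
\sum_eH(\tau_e\mid Z_e)-H((\tau_e)_e\mid Z).
\]
Expand the last entropy by the chain rule. In the term for $e$, everything conditioned on is determined by $X_{[q]\cup S}$ and the labels of the subsets of $[q]\cup S$ other than $e$. This term is therefore at least $h(s+q-j)\ge h(s+q)$. By \eqref{eq:drop}, the relative entropy is at most $\binom qj\delta^2/q^j\le\delta^2/j!$.

Fix a value $x_S$ of $X_S$. Given $x\in V^q$ and a labeling $\sigma'$ of $[q]$ over the new alphabets, form a random labeling $\sigma$ over the old ones as follows. For $|A|<j$, the label $\sigma_A$ is the entry of $\sigma'_A$ with $B=\emptyset$. The labels of $j$-sets are drawn independently from $\kappa$. Let $T'_{x_S}(x,\sigma')$ be the expectation of $T(x,\sigma)$. Pinsker's inequality gives
\begin{equation}\label{eq:resample}
\E\,T(X_{[q]},\tau|_{[q]})\le\E\,T'_{X_S}(X_{[q]},\tau'|_{[q]})+\delta/\sqrt{2\cdot j!}\,.
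\end{equation}

The same procedure turns any labeling $\sigma'$ of $V$ into a random labeling $\sigma$ of $V$, with one independent draw for each $j$-subset of $V$. For injective $Y$, distinct $j$-subsets of $[q]$ correspond to distinct $j$-subsets of $V$, so $\E_\sigma T(Y,\sigma\circ Y)=T'_{x_S}(Y,\sigma'\circ Y)$. Both functions vanish for other $Y$. Consequently $M(T'_{x_S})\le M(T)$. Applying the induction hypothesis in \eqref{eq:resample}, separately for each $x_S$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
The first inequality follows by restricting an optimal coloring of $V$ to $S$.

For the second, fix an optimal coloring $\chi_S$ of every $N$-set $S$. Choose $X$ uniformly in $V^N$, and then choose $S$ uniformly among the $N$-sets containing all $X_i$. For $e\in\binom{[N]}r$, let $\tau_e=\chi_S(\{X_i:i\in e\})$ if these $r$ points are distinct, and $\tau_e=1$ otherwise. Smaller sets get a constant label. Then $(X,\tau)$ is exchangeable.

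Extend $T$ by zero to noninjective tuples, and let $p\ge1-q^2/(2|V|)\ge5/6$ be the probability that $X_{[q]}$ is injective. The law of $(X,S)$ is invariant under permutations of $V$. Conditioned on injectivity, $S$ is therefore uniform, and $X_{[q]}$ is a uniform injective tuple in $S$. Thus
\[
\E\,T(X_{[q]},\tau|_{[q]})=p\,\E\val_T(S)\qquad\text{and}\qquad M(T)=p\val_T(V).
\]
Apply Lemma~\ref{lem:pin} with $j=r$, $\Lambda=2\ln k$ and $\delta/3$ in place of $\delta$. Since $\sum_{i\ge0}(2\cdot i!)^{-1/2}<5/2$, we obtain $\E\val_T(S)-\val_T(V)\le5\delta/(6p)\le\delta$.
\end{proof}

Exchanging one element of $S$ changes $\val_T(S)$ by at most $q/N$. Azuma's inequality, applied to the martingale that exposes $S$ one element at a time, gives
\begin{equation}\label{eq:azuma}
\PP\bigl(\val_T(S)-\E\val_T(S)\ge a\bigr)\le\exp\Bigl(-\frac{a^2N}{2q^2}\Bigr)\qquad(a>0).
\end{equation}
The same bound holds for the lower tail.

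\section{Auxiliary lemmas}\label{sec:aux}

We begin with a binary version of the standard decoding of Reed--Muller codes along random lines, see \cite{BF}.

\begin{lemma}\label{lem:code}
For all integers $a,m\ge1$ there are a set $Z$ with $a\le|Z|\le(8m)^ma$, an integer $s\le8ma^{1/m}$, an encoding $u\mapsto\hat u$ from $\F_2^{[a]}$ to $\F_2^Z$, and maps $z_1,\dots,z_s\colon[a]\times Z\to Z$ with the following properties. Each $z_l(p,\cdot)$ is a bijection, and
\begin{equation}\label{eq:decode}
u(p)=\sum_{l=1}^s\hat u(z_l(p,\omega))\qquad\text{for all }u,\ p,\ \omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\lceil a^{1/m}\rceil$, and let $\F$ be a field of characteristic two with $2mh\le|\F|<4mh$. Put $Z=\F^m$, and identify $[a]$ with a subset of $H^m$, where $H\subseteq\F$ has $h$ elements. By interpolation, $u$ extends to a polynomial $P\colon\F^m\to\F$ of total degree at most $m(h-1)\le|\F|-2$. Since $\sum_{\alpha\in\F}\alpha^i=0$ for $0\le i\le|\F|-2$, we have $P(p)=\sum_{\alpha\ne0}P(p+\alpha\omega)$. Let $\hat u=\varphi\circ P$, where $\varphi\colon\F\to\F_2$ is $\F_2$-linear and $\varphi(1)=1$. The required maps are $(p,\omega)\mapsto p+\alpha\omega$ for $\alpha\ne0$.
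\end{proof}

The next definition describes constraint systems whose variables are attached to faces of tuples.

\begin{definition}
A \emph{system} of level $j$, length $n$ and width $t$ consists of the following.
\begin{itemize}
\item Nonempty finite sets $\Omega_0,\dots,\Omega_j$. The elements $e$ of their product are called \emph{tuples}. A \emph{face} of $e$ is obtained by deleting one coordinate, remembering which one.
\item Variables $u_A(1),\dots,u_A(n)$ with values in $\F_2$, for every face $A$.
\item For every tuple $e$, a list of $t$ variables on faces of $e$, with repetitions allowed, and a nonempty set $\Pi_e\subseteq\F_2^t$.
\end{itemize}
An assignment \emph{satisfies} $e$ if the list of values belongs to $\Pi_e$. The \emph{gap} is the least fraction of tuples violated by an assignment. A set $\Omega\subseteq\Omega_0$ is \emph{satisfiable} if one assignment satisfies all tuples whose first coordinate is in $\Omega$.
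\end{definition}

Raising the level by one allows us to take roughly the square root of the length.

\begin{lemma}\label{lem:sqrt}
Suppose that a system has level $j$, length at most $a^2$, width $t$ and gap $\gamma$. Let $Z$ and $s$ be given by Lemma~\ref{lem:code} for this $a$ and any $m$. Then there is a system of level $j+1$, with the same $\Omega_0,\dots,\Omega_j$ and with $\Omega_{j+1}=Z\times[s]$, that has length $t(s+1)|Z|$, width $5t$ and gap at least $\gamma/(2ts^2)$. Every satisfiable subset of $\Omega_0$ remains satisfiable.
\end{lemma}

\begin{proof}
Arrange the variables of each face $A$ in an $a\times a$ matrix $u_A$, adding unused variables if necessary. Write the $i$th variable of $e$ as $u_{A_i}(p_i,p_i')$. A new tuple has the form $(e,y)$, and its faces are $e$ and the pairs $(A,y)$ with $A$ a face of $e$. On $(A,y)$ we place variables $\col_{A,y}(p)$ for $p\in[a]$. On $e$ we place variables $\row_{e,i}(z)$ and $\ps_{e,i}(\omega,l)$ for $i\in[t]$, $z,\omega\in Z$ and $l\in[s]$. Set $\ps_{e,i}(\omega,0)=0$. The constraint of $(e,(\omega,l))$ requires, for all $i\in[t]$, that
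\begin{align}
\row_{e,i}(\omega)&=\col_{A_i,(\omega,l)}(p_i),\label{eq:cross}\\
\ps_{e,i}(\omega,l)&=\ps_{e,i}(\omega,l-1)+\row_{e,i}(z_l(p_i',\omega)).\label{eq:chain}
\end{align}
If $l=s$, it also requires that $(\ps_{e,i}(\omega,s))_{i\in[t]}\in\Pi_e$. At most $5t$ variables occur, and some list of values is accepted. We pad to obtain the stated length and width.

Given an old assignment, encode every row of every matrix. Let $\row_{e,i}$ be the encoded row $p_i$ of $u_{A_i}$. Let $\col_{A,(z,l)}$ be column $z$ of the encoded matrix $u_A$, and define the partial sums by \eqref{eq:chain}. By \eqref{eq:decode}, the tuple $(e,y)$ is satisfied whenever $e$ was. This proves the statement about satisfiable sets.

Now suppose that a new assignment violates a fraction $\gamma'$ of the tuples. Choose $\omega\in Z$ uniformly and define
\[
u_A(p,p')=\sum_{l=1}^s\col_{A,(z_l(p',\omega),1)}(p).
\]
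Suppose that all the tuples $(e,(\omega,l))$ and $(e,(z_l(p_i',\omega),1))$, for $l\in[s]$ and $i\in[t]$, are satisfied. Then \eqref{eq:cross} and \eqref{eq:chain} give $u_{A_i}(p_i,p_i')=\ps_{e,i}(\omega,s)$ for all $i$, so $e$ is satisfied. For uniform $e$, each of these $s+ts$ tuples is uniform subject to a prescribed value of its $[s]$-coordinate. It is therefore violated with probability at most $s\gamma'$. Hence $\gamma\le(s+ts)s\gamma'\le2ts^2\gamma'$.
\end{proof}

The last lemma will bound the sample complexity of our witnesses.

\begin{lemma}\label{lem:var}
Let $T$ be a $[0,1]$-valued function on the $q$-subsets of $V$. Let $S$ be a uniformly random $N$-subset of $V$, where $b=\lfloor N/q\rfloor\ge2$. Then the average of $T$ over the $q$-subsets of $S$ has variance at most $3/(4b)$.
\end{lemma}

\begin{proof}
This average is the conditional expectation, given $S$, of the mean of $T$ over $b$ random disjoint $q$-subsets of $S$. It suffices to bound the variance of that mean. Any two of the $b$ sets form a uniformly random edge of the Kneser graph. With $v=|V|$, its eigenvalues are $(-1)^i\binom{v-q-i}{q-i}$ for $0\le i\le q$, where $i=0$ belongs to the constant functions \cite{Lov}. After division by the degree, those with $i\ge1$ have absolute value at most $q/(v-q)\le1/(b-1)$. The variance is thus at most $\frac14\bigl(\frac1b+\frac1{b-1}\bigr)\le\frac3{4b}$.
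\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $C=16\cdot216$, so that Theorem~\ref{thm:sample} applies with $\delta=1/4$. Let $G$ have vertex set $V$ with $|V|\ge N$, and let $S$ be a uniformly random $N$-subset.

Define $T(x,c)=1$ if the $r$-graph induced by $G$ on $x$, colored by $c$, has $g$-value greater than $f(G)+\eps/2$. Otherwise let $T(x,c)=0$. Every coloring $\GG$ of $G$ has $g(\GG)\le f(G)$, so the choice of $q$ gives $\val_T(V)\le\eps/2\le1/4$. Thus $\E\val_T(S)\le1/2$. If $f(G[S])>f(G)+\eps$, then the choice of $q$, applied to an optimal coloring of $G[S]$, gives $\val_T(S)\ge3/4$. By \eqref{eq:azuma}, this has probability at most $\exp(-N/(32q^2))\le\eps/2$.

For the other direction, fix $\GG$ with $g(\GG)=f(G)$. Let $\rho(S)$ be the fraction of $q$-sets $Q\subseteq S$ with $|g(\GG[Q])-f(G)|\le\eps/2$. This is the value of a test that ignores the colors, and $\E\rho(S)\ge3/4$. So $\rho(S)>1/4$ except with probability at most $\exp(-N/(8q^2))<\eps/2$. At least three quarters of the sets $Q\subseteq S$ satisfy $|g(\GG[Q])-g(\GG[S])|\le\eps/2$. When $\rho(S)>1/4$, some $Q$ satisfies both inequalities, and then $f(G[S])\ge g(\GG[S])\ge f(G)-\eps$.
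\end{proof}

For the lower bound we start from random linear equations in $n$ variables, one equation per vertex. A sample of $n/100$ equations cannot tell whether they have a common solution. Lemma~\ref{lem:sqrt} moves the variables to faces with $r-1$ vertices, leaving about $n^{2^{1-r}}$ on each. Finally, colors of $r$-sets make claims about these variables. The witness tester sees about $q^{r+1}$ sets of $r+1$ vertices, and this gives it enough chances to catch two inconsistent claims.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
All asymptotics refer to $q\to\infty$, uniformly in $k$. We always use Lemma~\ref{lem:code} with $m=\lceil\sqrt{\ln q}\,\rceil$ and $a\le q^{O(1)}$, so that $|Z|\le aq^{o(1)}$ and $s\le q^{o(1)}$.

\emph{Step 1: the system.} Put $\zeta=\eta/2^{r+1}$ and
\[
t=2\cdot5^{r-1},\qquad\lambda=\Bigl\lfloor\frac{\log_2k}{t}\Bigr\rfloor\ge1,\qquad W=\lceil q^{r+1-\zeta}\rceil,\qquad n=\bigl\lceil(q^{r+1-2\zeta}\lambda^2)^{2^{r-1}}\bigr\rceil .
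\]
For large $q$, the number $n/100$ exceeds the claimed lower bound on $q_f$.

Consider the system of level $0$ with $\Omega_0=[n]^2\times\F_2$, in which $(p,p',b)$ carries the equation $u(p)+u(p')=b$. It has width $2$ and gap $1/2$. For each $u\in\F_2^n$, the set $\Omega_0^u$ of equations satisfied by $u$ is satisfiable. Apply Lemma~\ref{lem:sqrt} $r-1$ times, each time with $a$ the square root of the current length, rounded up. We obtain a system of level $r-1$, width $t$ and gap $\gamma\ge q^{-o(1)}$. All its sets $\Omega_i$ have size $q^{O(1)}$, and every $\Omega_0^u$ is satisfiable. Its length is at most $n^{2^{1-r}}q^{o(1)}\le W\lambda^2$.

We may therefore index the variables of each face by $[W]\times[\lambda]\times[\lambda]$. Write the $i$th variable of a tuple $e$ as $u_{A_i}(w_i,p_i,p_i')$, where all four indices depend on $e$. For a face $A$, let $\mu_A$ be the law of $w_i(e)$ when $i\in[t]$ and the tuple $e$ extending $A$ are chosen uniformly and independently. Let $\Xi$ be the cyclic group of order $t\prod_{i<r}|\Omega_i|$. Choose maps $\phi_A\colon\Xi\to[W]$ that send the uniform law to $\mu_A$. From now on $Z$, $s$ and $z_l$ refer to the code with $a=\lambda$, and we put $\Omega_r=Z$.

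\emph{Step 2: the hypergraphs.} A \emph{type} is an element of the disjoint union of the sets $\Omega_i\times\Xi$, $0\le i\le r$. There are $q^{O(1)}$ types. For some $\ell=\Theta(\log q)$, assign distinct sets $J(\theta)\subseteq[\ell]$ with $|J(\theta)|\ge2$ to the types $\theta$.

Half of the vertices are split into classes $I_1,\dots,I_\ell$ with $|I_i|$ proportional to $i$. The other half are split evenly into $V_0,\dots,V_r$. Each vertex of $V_i$ has a type in $\Omega_i\times\Xi$, and all these types occur equally often. Let $\Gamma$ be the graph in which each $I_i$ is a clique, a vertex of type $\theta$ is joined to all of $I_i$ for each $i\in J(\theta)$, and there are no other edges. Let $G_*$ be the $r$-graph of $r$-cliques of $\Gamma$. Define $G_u$ in the same way, except that $V_0$ uses only the types in $\Omega_0^u\times\Xi$.

We take the number of vertices to be suitably divisible and much larger than $(q+n)^2$. Samples of size at most $q+n$ may then be treated as sequences of independent uniform vertices, with error $o(1)$.

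\emph{Step 3: the witness.} Given a colored $r$-graph on $q$ vertices, the test first tries to recover the types. It forms the graph of pairs that lie in an edge, and groups vertices having equal closed neighborhoods. It requires exactly $\ell$ groups of size at least three, all of different sizes, and numbers them in order of increasing size. For each remaining vertex, the set of numbered groups adjacent to it must be some $J(\theta)$, and the vertex is given type $\theta$. If any requirement fails, the test rejects.

Call a $q$-sample from $G_*$ or $G_u$ \emph{good} if its intersections with $I_1,\dots,I_\ell$ have strictly increasing sizes greater than $r$, and it has at least $q'=\lfloor q/(4r+4)\rfloor$ vertices in each $V_i$. By Chernoff's inequality this has probability $1-o(1)$. In a good sample, every edge of $\Gamma$ extends to an $r$-clique, so the test recovers the graph induced by $\Gamma$. Vertices in the same $I_i$ have equal closed neighborhoods. No other two vertices do, because they are either nonadjacent or separated by a second class $I_{i'}$, as $|J(\theta)|\ge2$. So all types are recovered correctly.

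A tuple of vertices $e\in V_0\times\dots\times V_{r-1}$ inherits its faces $A_i$, its indices $w_i,p_i,p_i'$ and its set $\Pi_e$ from the system. Let $\xi_v$ be the $\Xi$-coordinate of a vertex $v$, and let $z_y$ be the $Z$-coordinate of $y\in V_r$. For a face $A$ and $y\in V_r$, put
\[
w(A,y)=\phi_A\Bigl(\sum_{v\in A\cup\{y\}}\xi_v\Bigr).
\]
The test reads the color of the $r$-set $e$ as a list of vectors $\row_{e,1},\dots,\row_{e,t}\in\F_2^\lambda$ satisfying
\begin{equation}\label{eq:valid}
(\row_{e,i}(p_i'))_{i\in[t]}\in\Pi_e .
\end{equation}
It does so through a fixed surjection from $[k]$ onto the set of such lists, which is nonempty and has at most $2^{\lambda t}\le k$ elements. Through another fixed surjection, it reads the color of the $r$-set $A\cup\{y\}$ as a vector $\col_{A,y}\in\F_2^\lambda$. We call $(e,y,i)$ a \emph{conflict} if
\[
w(A_i,y)=w_i\qquad\text{and}\qquad\widehat{\row_{e,i}}(z_y)\ne\col_{A_i,y}(p_i).
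\]
The test accepts if it recovers the types and finds no conflict.

Let $g$ be the fraction of $q$-subsets that the test accepts, with $g=0$ if there are fewer than $q$ vertices. Let $f(G)=\max_\GG g(\GG)$. Lemma~\ref{lem:var} and Chebyshev's inequality give $q_g(\eps)\le q\lceil\eps^{-3}\rceil$.

\emph{Step 4: $f(G_u)=1-o(1)$.} Take an assignment $(u_A)$ showing that $\Omega_0^u$ is satisfiable. Let $\row_{e,i}=u_{A_i}(w_i,p_i,\cdot)$. Let $\col_{A,y}(p)$ be entry $z_y$ of the encoding of $u_A(w(A,y),p,\cdot)$. Then \eqref{eq:valid} holds and there are no conflicts, so every good sample is accepted.

\emph{Step 5: $f(G_*)=o(1)$.} Fix any coloring of $G_*$. On $V_0\times\dots\times V_r$, with the uniform measure, define
\[
F(e,y)=\sum_{i=1}^t\frac{\I[(e,y,i)\text{ is a conflict}]}{\mu_{A_i}(w_i)} .
\]
The denominators are positive. We claim that
\begin{equation}\label{eq:moments}
\E F\ge\gamma/s,\qquad\E[F\mid\text{all coordinates but one}]\le2t,\qquad\E F^2\le rt^2W .
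\end{equation}

For each face $A$ of vertices, each $w$ in the support of $\mu_A$ and each $z\in Z$, choose $y(A,w,z)$ uniformly among the $y\in V_r$ with $w(A,y)=w$ and $z_y=z$. Independently choose a uniform $\omega\in Z$, and put
\[
u_A(w,p,p')=\sum_{l=1}^s\col_{A,\,y(A,w,z_l(p',\omega))}(p).
\]
Set all other variables to zero. Every assignment to faces of vertices violates at least a fraction $\gamma$ of the tuples of vertices. To see this, restrict it to one random representative of each element of each $\Omega_i$. If $e$ is violated, then \eqref{eq:valid} and \eqref{eq:decode} show that $(e,y(A_i,w_i,z_l(p_i',\omega)),i)$ is a conflict for some $i$ and $l$. For fixed $e$, $i$ and $l$, the vertex occurring here is uniform in $\{y:w(A_i,y)=w_i\}$, a set of density $\mu_{A_i}(w_i)$ in $V_r$. So $e$ is violated with probability at most $s\,\E_yF(e,y)$. This proves the first bound.

For the second, let $v$ be the free coordinate. Bound the indicator of a conflict by the indicator of $w(A_i,y)=w_i$. Whether $v\in A_i\cup\{y\}$ does not depend on $\xi_v$. If it holds, the $i$th term has average $1$ over $\xi_v$, so these terms contribute at most $t$. In the remaining terms $A_i$ is the fixed face $A=e\setminus\{v\}$, and $w=w(A,y)$ is fixed too. They contribute at most $\sum_i\PP(w_i=w\mid A)/\mu_A(w)=t$.

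For the third, the Cauchy--Schwarz inequality and averaging over $y$ give $\E F^2\le t\sum_i\E[1/\mu_{A_i}(w_i)]$. For each of the $r$ faces $A$ of $e$ we have $\sum_i\E[1/\mu_A(w_i)\mid A]\le tW$, by the definition of $\mu_A$. This proves \eqref{eq:moments}.

Condition on the class, $I_i$ or $V_i$, of each sampled vertex, and suppose that the sample is good. The first $q'$ sampled vertices from each $V_i$ are independent and uniform. Let $\bar F$ be the average of $F$ over the $(q')^{r+1}$ tuples they form. Two terms with no common index are independent. By \eqref{eq:moments}, two terms sharing some but not all indices have covariance at most $4t^2$. Hence
\[
\operatorname{Var}\bar F\le\frac{4t^2(r+1)}{q'}+\frac{rt^2W}{(q')^{r+1}}=O(q^{-\zeta}).
\]
Chebyshev's inequality gives $\PP(\bar F=0)\le(s/\gamma)^2\,O(q^{-\zeta})=o(1)$. The test accepts a good sample only if $\bar F=0$. The bound is uniform over colorings, so $f(G_*)=o(1)$.

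\emph{Step 6: small samples are indistinguishable.} Let $N\le n/100$. Compare an $N$-sample from $G_*$ with an $N$-sample from $G_u$, where $u$ is uniform. The induced $r$-graph is determined by the classes and types of the sampled vertices. These have the same law in both cases, except for the bits $b$ of the sampled equations $(p,p',b)$.

Regard the pairs $(p,p')$ as edges of a multigraph on $[n]$. If it is a forest, the bits $u(p)+u(p')$ are independent and uniform, as the bits are in $G_*$. The expected number of cycles, including loops and double edges, is at most $\sum_{i\ge1}(2N/n)^i\le1/49$. The two samples thus have total variation distance at most $1/49+o(1)$.

If $N$ were an $\eps$-sample size for $f$ with $\eps\le1/4$, then by Steps 4 and 5 the event that the sample has $f$-value above $1/2$ would have probability below $1/4$ for $G_*$ and above $3/4$ for every $G_u$. This is a contradiction, so $q_f(\eps)>n/100$.
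\end{proof}

The examples can be merged into one parameter with a fixed number of colors.

\begin{corollary}\label{cor:single}
For every $r\ge2$ there are an $r$-graph parameter $f$ with a witness $g$, a sequence $\eps_i\to0$, and integers $q_i=\eps_i^{-\omega(1)}$ such that
\[
q_g(\eps_i/2)\le q_i^{1+o(1)}\qquad\text{and}\qquad q_f(\eps_i)\ge q_i^{(r+1)2^{r-1}-o(1)} .
\]
\end{corollary}

\begin{proof}
Let $k=2^{5^r}$. Let $g_i$, $\ell_i$ and $n_i$ come from the preceding construction with $\eta=1/(i+1)$ and $q=q_i$, where $q_i$ grows sufficiently fast. Put $g=\sum_{i\ge1}100^{-i}g_i$ and $\eps_i=100^{-i}/10$. The terms after the $i$th add up to at most $100^{-i}/99<\eps_i/4$. Applying Lemma~\ref{lem:var} to the first $i$ terms gives $q_g(\eps_i/2)\le q_i\eps_i^{-O(1)}$. In particular $g$ is testable.

For $j<i$, the $j$th test accepts a sample from an $r$-graph of the $i$th construction only if the sample spans a triangle of $\Gamma$. Such a triangle has two vertices in the same class $I_b$, and this occurs with probability at most $q_j^2/\ell_i$. If $q_i$ is large enough, the $i$th construction therefore has $f(G_*)\le100^{-i}/10$ and $f(G_u)\ge9\cdot100^{-i}/10$. These bounds differ by more than $2\eps_i$, so Step 6 gives $q_f(\eps_i)>n_i/100$.
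\end{proof}

\section{Nondeterministically testable hypergraph properties}\label{sec:prop}

The distance $d$ between two colored $r$-graphs on the same vertex set is the fraction of $r$-sets on which they differ. An \emph{$\eps$-tester} with sample size $q\ge r$ sees the number of vertices of the input and the subhypergraph induced on $q$ random vertices. It accepts members of the property, and rejects inputs at distance at least $\eps$ from it, each with error probability at most $1/3$. Inputs smaller than the sample size are read in full.

\begin{theorem}\label{thm:prop}
Let $k\ge2$, and let $\mathcal Q$ be a property of $2k$-colored $r$-graphs that has an $\eps$-tester with sample size $q$. Let $\mathcal P$ be the property of having a $k$-coloring in $\mathcal Q$. Then $\mathcal P$ has an $\eps$-tester with sample size at most $q(Cq^r\ln k)^{2^r}$, where $C$ is an absolute constant.
\end{theorem}

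\begin{proof}
Given $G$ on $V$, let $T(x,c)$ be the probability that the tester for $\mathcal Q$ accepts the $r$-graph induced on $x$ and colored by $c$. If $G\in\mathcal P$, then $\val_T(V)\ge2/3$. If $G$ has distance at least $\eps$ from $\mathcal P$, then all its colorings have distance at least $\eps$ from $\mathcal Q$, and $\val_T(V)\le1/3$. Choose $S$ as in Theorem~\ref{thm:sample} with $\delta=1/12$. Compute $\val_T(S)$ from $G[S]$, and accept if it is at least $1/2$. By \eqref{eq:azuma}, the error probability is at most $\exp(-N/(288q^2))<1/3$.
\end{proof}

Fischer and Newman \cite{FN} proved that the distance to a testable graph property can be estimated. Their tower-type loss was reduced to a doubly exponential one by Gishboliner, Kushnir and Shapira \cite{GKS}, and to a polynomial one by Carenini and Seth \cite{CS}. For hypergraphs the qualitative statement is due to Joos, Kim, K\"uhn and Osthus \cite{JKKO}. Applying Theorem~\ref{thm:sample} to the penalized objective of \cite{CS} gives a polynomial loss for every $r$.

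\begin{corollary}
Let $0<\eps\le1/3$. Suppose that an $r$-graph property $\mathcal P$ has an $\eps$-tester with sample size $q$ and error probability at most $\eps$. Then, on input sizes at which $\mathcal P$ has a member, the distance to $\mathcal P$ can be estimated within $4\eps$, with probability at least $2/3$, from at most $q(Cq^r/\eps^2)^{2^r}$ random vertices. Here $C$ is an absolute constant.
\end{corollary}

Independent repetition reduces the error probability of any tester to $\eps$, at the cost of a factor $O(\log(1/\eps))$ in $q$.

\begin{proof}
For an $r$-graph $J$ on $V=V(G)$, let $\mathrm{rej}(J)$ be the probability that the tester rejects $J$. Put $R=\min_J\bigl(d(G,J)+2\,\mathrm{rej}(J)\bigr)$. Taking $J$ to be a nearest member of $\mathcal P$ shows that $R\le d(G,\mathcal P)+2\eps$. If $d(J,\mathcal P)\ge\eps$, then $2\,\mathrm{rej}(J)>1$. Otherwise $d(G,J)\ge d(G,\mathcal P)-\eps$. Hence $R\ge d(G,\mathcal P)-\eps$.

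Regard $J$ as a $2$-coloring of the $r$-sets. Then $1-R/3=\val_T(V)$ for the test
\[
T(x,c)=1-\tfrac13\Bigl(\I\bigl[c([r])\ne G(\{x_1,\dots,x_r\})\bigr]+2\,\PP(\text{the tester rejects the sample }c)\Bigr).
\]
Theorem~\ref{thm:sample} and \eqref{eq:azuma}, with $\delta=a=\eps/3$, give an estimate of $R$ within $2\eps$ with probability at least $2/3$.
\end{proof}

\section{Further research}\label{sec:further}

The main remaining problem is to close the gap in \eqref{eq:degree}. Even for graphs we only show that $6\le d_2\le9$. The proof of Theorem~\ref{thm:lower} spends the whole sample of the witness on the last of $r$ squaring steps, whereas Lemma~\ref{lem:pin} pays a power of $q$ at every step. We expect the lower bound to be nearer to the truth, but have not proved this.

Our lower bound concerns parameters. It would be good to know whether the degree must also grow exponentially with $r$ for properties, and in particular for distance estimation.

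\end{document}
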